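# One minimum cut per split: a short proof of the ExpanderSketch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen, Nelson, Nguyễn and Thorup showed that turnstile $\ell_p$ heavy hitters can be found with high probability using optimal space, $O(\log n)$ update time and $\varepsilon^{-p}\,\mathrm{polylog}\,n$ query time. The hard part of their proof is a cluster-preserving clustering theorem. We prove that theorem in about a page, with much better constants, by replacing its local search with one minimum $s$–$t$ cut per split. We then derive the heavy hitters theorem, with all of its resource bounds, from ordinary CountSketch tables.

## 1. Results and prior work

A vector $x\in\mathbb R^n$, initially zero, receives updates $x_i\leftarrow x_i+\Delta$. Updates and entries may be negative, and the stream does not depend on the algorithm's randomness. As in [LNNT], a machine word holds an index or an entry of $x$. Logarithms are base 2.

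Fix $0<p\le2$ and $0<\varepsilon<1/2$, and put $k=\lceil\varepsilon^{-p}\rceil$. Let $x_{-k}$ be $x$ with its $k$ largest entries in magnitude set to zero. An index $i$ is *heavy* if $x_i\ne0$ and $|x_i|\ge\varepsilon\|x_{-k}\|_p$. The main result of [LNNT] is the following.

**Theorem 1.** *For every constant $c\geq1$ there is a linear sketch with $O(k\log n)$ words of space, $O(\log n)$ update time and $O(k\,\mathrm{polylog}\,n)$ query time. A query uses $o(k\log n)$ additional words and returns $O(k)$ indices. With probability at least $1-n^{-c}$, they include every heavy index.*

The proof rests on a theorem about graphs. Let $G=(V,E)$ be an undirected graph with positive degrees. Parallel edges and loops are allowed, and a loop adds 1 to the degree. Write $e(A,A')$ for the number of edges between disjoint sets. Write $\operatorname{vol}A$ for the sum of the degrees in $A$, **always measured in the whole graph $G$**.

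Following [LNNT], a nonempty set $W\subseteq V$ is an *$\eta$-spectral cluster* if

- **(C1)** $e(W,V\setminus W)\le\eta\operatorname{vol}W$, and
- **(C2)** $e(A,W\setminus A)\ge(r(1-r)-\eta)\operatorname{vol}W$ for every $A\subseteq W$, where $r=\operatorname{vol}A/\operatorname{vol}W$.

**Theorem 2.** *In deterministic polynomial time and linear space, one can find disjoint vertex sets with the following property. For every $0<\eta\le1/100$ and every $\eta$-spectral cluster $W$, one of the sets, $U$, satisfies*
$$\operatorname{vol}(W\setminus U)\le3\eta\operatorname{vol}W,\qquad \operatorname{vol}(U\setminus W)\le80\eta\operatorname{vol}W.$$
*Moreover, every vertex of an output set has more than $4/9$ of its edges inside that set.*

In [LNNT] this is proved for $\eta\le1/2{,}000{,}000$, with $2{,}250{,}000$ in place of $80$.

### Prior work

CountSketch [CCF, JST] has the space and update time of Theorem 1, but its query time is $\Theta(n\log n)$. That space bound is optimal [JST]. Earlier sketches with fast queries [CM, KNPW, Pag] lose a factor $\log n$ in both space and update time.

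To my knowledge, the original proof of Theorems 1 and 2 is still the simplest known. Bun, Nelson and Stemmer [BNS] recast the construction as a code but retain the clustering theorem. The heavy hitters algorithms of Cheraghchi and Nakos [CN] and of Doron and Wootters [DW] assume $x\ge0$. Fischer and Nakos [FN] give a simple algorithm for $\ell_2/\ell_2$ sparse recovery, but it has constant success probability and may miss individual heavy indices.

### What is new

**Clustering.** The algorithm of [LNNT] splits the graph recursively along spectral cuts, as in [KVV]. It repairs each cut by six phases of local search, and its analysis takes eleven lemmas. We repair each cut by one minimum cut computation. Optimality gives a single inequality for each piece that a cluster loses, and these inequalities add up with no dependence on the depth of the recursion.

Improving a cut by a flow computation is an idea of Lang and Rao [LR] and Andersen and Lang [AL]. Our network is a special case of the one in Orecchia and Zhu [OZ]. The new point is that this step preserves every cluster through the entire recursion.

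**Sketching.** We keep the outline of [LNNT]: hash into buckets, encode each index, and link its code symbols along an expander using short random names. The linking idea is due to Gilbert, Li, Porat and Strauss [GLPS].

We remove the partition heavy hitters problem, the $b$-trees and the Gaussians with limited independence. Instead we enumerate the names and read each name's message one digit at a time. Remark 2 of [LNNT] observed that random signs can replace the Gaussians, at the cost of a slower query or a recursive sketch. Reading digit by digit avoids both costs.

No lemma of [LNNT] is used.

## 2. Standard tools

A *cut of $U\subseteq V$* is a partition $(S,U\setminus S)$ into two nonempty sets. Its *conductance* is
$$\frac{e(S,U\setminus S)}{\min\{\operatorname{vol}S,\ \operatorname{vol}(U\setminus S)\}}.$$

**Cheeger's inequality** [AM, Alo, SJ]. Given $U$, in deterministic polynomial time and linear space one can either find a cut of $U$ of conductance less than $1/4$, or conclude that all cuts of $U$ have conductance greater than $1/80$.

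This is the usual spectral sweep, applied after turning the edges that leave $U$ into loops. A cut of conductance at most $1/80$ forces the second eigenvalue of the normalized Laplacian to be at most $1/40$. The power method then finds a vector orthogonal to the trivial eigenvector with Rayleigh quotient $\rho<1/32$. One of its sweep cuts has conductance at most $\sqrt{2\rho}<1/4$. Logarithmically many iterations and bits of precision suffice, and trying every coordinate vector as the start makes the method deterministic.

**Minimum cuts.** Augmenting paths find a minimum $s$–$t$ cut in polynomial time and linear space.

**Expanders** [GG, AC]. There is a constant $d$ such that, for every perfect square $m$, there is an explicit $d$-regular multigraph $F$ on $[m]$ in which all disjoint $A,A'$ satisfy
$$e_F(A,A')\ge\frac{d|A||A'|}{m}-\frac d{1000}\sqrt{|A||A'|}.\tag{1}$$
This is the expander mixing lemma for a constant power of the Gabber–Galil graph.

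**Reed–Solomon codes** [Jus, Gao]. Consider the code of length $m$ and dimension $\lfloor m/2\rfloor$ over the field of size $2^{\lceil\log m\rceil}$. It is $\mathbb F_2$-linear and can be decoded from $m/4$ errors in $m\,\mathrm{polylog}\,m$ bit operations.

**Hashing** [WC, Die]. A pairwise independent uniform hash function whose range size is a power of two takes $O(1)$ words and $O(1)$ time. For $q\le n$, there is an $s$-wise independent hash function $[n]\to[q]$ that takes $O(s)$ words and time and attains each value with probability at most $2/q$. For this, use a random polynomial modulo a prime in $[n,2n]$, reduced modulo $q$.

## 3. Proof of Theorem 2

### The algorithm

Start with the partition $\{V\}$. As long as the spectral sweep finds, in some part $U$, a cut $(S,U\setminus S)$ of conductance less than $1/4$, compute a set $T\subseteq U$ minimizing
$$\Phi(T)=e(T,U\setminus T)+\tfrac14\operatorname{vol}(T\,\triangle\,S),$$
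and replace $U$ by $T$ and $U\setminus T$.

This minimization is one minimum cut. Give each edge inside $U$ capacity 4. Join a source to each $v\in S$, and each $v\in U\setminus S$ to a sink, with capacity $\deg v$. The cut with $T$ on the source side has capacity $4\Phi(T)$.

The conductance condition says exactly that $\Phi(S)<\min\{\Phi(\emptyset),\Phi(U)\}$, so both new parts are nonempty. There are therefore fewer than $|V|$ splits. We store only the partition and one subproblem at a time, so the time is polynomial and the space is linear.

### A cluster loses little

Fix an $\eta$-spectral cluster $W$. We follow one part through the algorithm, starting with $V$. When the followed part is split, we follow the side $U'$ that contains more of the volume of $W$, breaking ties arbitrarily. If $U''$ is the other side, we call $A=W\cap U''$ a *lost piece* and put
$$a(A)=e(A,W\cap U'),\qquad b(A)=e(A,V\setminus W).$$

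Consider moving $A$ from $U''$ to $U'$. This removes at least $a(A)$ edges from the cut. It adds at most $b(A)$ edges, because $U''\setminus A$ is disjoint from $W$. It increases the second term of $\Phi$ by at most $\frac14\operatorname{vol}A$. Since $\Phi$ was minimal,
$$a(A)\le b(A)+\tfrac14\operatorname{vol}A.\tag{2}$$

At any time, let $X$ be the union of the pieces lost so far, and let $r=\operatorname{vol}X/\operatorname{vol}W$. Every edge from $X$ to $W\setminus X$ is counted by some $a(A)$. The pieces are disjoint, so (C1) gives $\sum_A b(A)\le\eta\operatorname{vol}W$. Summing (2) and using (C2),
$$(r(1-r)-\eta)\operatorname{vol}W\le e(X,W\setminus X)\le\sum_Aa(A)\le(\eta+r/4)\operatorname{vol}W.$$
That is,
$$r\left(\tfrac34-r\right)\le2\eta.\tag{3}$$

We claim that $r\le3\eta$ throughout. Initially $r=0$. If $r\le3\eta$ before a split, then $r\le(1+3\eta)/2\le0.515$ after it, because we follow the heavier side. The concave function $r(\frac34-r)$ exceeds $2\eta$ at both $r=3\eta$ and $r=0.515$, and hence everywhere between them. So (3) forces $r\le3\eta$ again.

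Thus the final followed part $U$ satisfies $\operatorname{vol}(W\setminus U)\le3\eta\operatorname{vol}W$.

### The final part contains little else

Suppose $U\not\subseteq W$. The cut $(U\cap W,U\setminus W)$ has at most $\eta\operatorname{vol}W$ edges by (C1). Its conductance exceeds $1/80$, because the algorithm stopped. So its smaller side has volume at most $80\eta\operatorname{vol}W\le0.8\operatorname{vol}W$. Since $\operatorname{vol}(U\cap W)\ge0.97\operatorname{vol}W$, the smaller side is $U\setminus W$.

This proves both volume bounds, which are all that Theorem 1 needs.

### The "moreover" clause

After the splitting ends, repeatedly delete from its part any vertex with at least $5/9$ of its edges leaving that part, as in [LNNT]. This enforces the clause and cannot enlarge $U\setminus W$. It remains to check that $r\le3\eta$ still holds.

Count each vertex of $W$ deleted from the followed part as another lost piece, with $U'$ the rest of that part. Every lost piece satisfies
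$$a(A)\le\tfrac12b(A)+\tfrac49\operatorname{vol}A.$$
For a deleted vertex this follows from the deletion rule. For an earlier piece, average (2) with the trivial bound $a(A)+b(A)\le\operatorname{vol}A$, using weights $\frac34$ and $\frac14$, and note that $\frac7{16}<\frac49$.

Summing as before gives $r(\frac59-r)\le\frac32\eta$. By concavity, this inequality is false on all of $[3\eta,11\eta]$.

While $r\le3\eta$, a vertex $v\in W\cap U$ has at most $4\eta\operatorname{vol}W$ edges leaving $U$, since each ends in $V\setminus W$ or in $X$. If $v$ is deleted, then $\deg v\le\frac95\cdot4\eta\operatorname{vol}W<8\eta\operatorname{vol}W$. After the deletion we have $r\le11\eta$, and therefore again $r\le3\eta$. ∎

## 4. Proof of Theorem 1

We may assume that $k\le n$ and that $n$ exceeds a suitable constant, since otherwise we can store $x$. Fix any constant $0<\gamma\le1$.

Given a threshold $\tau>0$, define the *weight* of an index and of a set by
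$$w_i=\min\{1,x_i^2/\tau^2\},\qquad w(I)=\sum_{i\in I}w_i.$$
The threshold and the weights appear only in the analysis.

**Proposition 3.** *Let $1\le K=O(\log n)$. There is a linear sketch with $O(K\log n)$ words and $O(\log n)$ update time such that:*

1. *A query returns $O(K)$ indices. It takes $O(K\log^{1+\gamma}n)$ time, plus one call to Theorem 2 on a graph of size $O(K\log n/\log\log n)$. It uses $O(K\log n/\log\log n)$ additional words.*
2. *If $w([n])\le K$, then each $i$ with $|x_i|\ge\tau$ is returned with probability at least $1-2n^{-c-3}$.*

### 4.1 The proposition implies the theorem

Assume $x\neq0$. If $x_{-k}\ne0$, let $\tau=\varepsilon\|x_{-k}\|_p$. Otherwise let $\tau$ be the smallest nonzero $|x_i|$. Every heavy index has $|x_i|\ge\tau$. Since $\min\{1,y^2\}\le|y|^p$ for all real $y$,
$$w([n])\le k+\|x_{-k}\|_p^p/\tau^p\le2k.$$

Put $s=\lceil(c+8)\log n\rceil$, $q=\lceil k/\log n\rceil$ and $K=2\min\{k,s\}$, so that $qK=O(k)$. Hash the indices $s$-wise independently into $q$ buckets. Run an independent copy of Proposition 3 on each bucket, and answer a query with the union of their answers. An update touches only one copy, so all the resource bounds of Theorem 1 follow. In fact we obtain the finer query bound stated in [LNNT]: $O(k\log^{1+\gamma}n)$ time plus $q$ clustering calls.

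Fix a bucket. Let $Z$ be the sum of $w_{i_1}\cdots w_{i_s}$ over all ordered $s$-tuples of distinct indices in that bucket. By $s$-wise independence,
$$\mathbb EZ\le(4k/q)^s\le(s/2)^s.$$
If the bucket has weight more than $2s$, then $Z\ge s^s$, because removing fewer than $s$ indices always leaves weight at least $s$. By Markov's inequality this has probability at most $2^{-s}$.

So, except with probability $q2^{-s}$, every bucket has weight at most $K$. The probability of missing some heavy index is then at most $q2^{-s}+n\cdot2n^{-c-3}\le n^{-c}$ in total. It remains to prove the proposition.

### 4.2 The sketch

Let

- $t=\lceil(\gamma/2)\log\log n\rceil$;
- $m$ be the least perfect square that is at least $4000(c+3)(\log n)/t$;
- $B$ be the least power of two that is at least $128K$, and $Q=2^tB$.

Thus $m=\Theta(\log n/\log\log n)$. Let $F$ be the expander on $[m]$, and call its vertices *layers*. Let $\mathrm{enc}(i)$ be the Reed–Solomon codeword of length $m$ that encodes the bits of $i$, padded with zeros.

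**Names and messages.** Each layer $j$ has a pairwise independent hash function $g_j:[n]\to[Q]$. We call $g_j(i)$ the *name* of $i$ in layer $j$.

The *message* $M_j(i)$ consists of the symbol $\mathrm{enc}(i)_j$ and the names $g_{j'}(i)$ for all neighbors $j'$ of $j$ in $F$. It has $O(\log\log n)$ bits. Cut it into $D=O(1)$ *digits* of $t$ bits each.

**Tables.** For each layer $j$ and each $\ell\in[D]$ we keep a CountSketch table. In this table, the *key* of $i$ is the pair
$$\big(g_j(i),\ \text{the $\ell$-th digit of }M_j(i)\big).$$
The table has $R$ rows, where $R=O(\log\log n)$ is the least odd integer with $2^R\ge DQ4^t$.

Each row has $B$ counters, a pairwise independent hash function $H$ from keys to $[B]$, and pairwise independent signs $\sigma:[n]\to\{\pm1\}$. An update $(i,\Delta)$ adds $\sigma(i)\Delta$ to counter $H(\text{key of }i)$ in every row of every table. All hash and sign functions are chosen independently.

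The *score* of a key $\kappa$ in a table is the median, over the rows, of the absolute value of counter $H(\kappa)$.

**Query.**

1. In each layer, go through all $Q$ names $\nu$. In each of the layer's $D$ tables, choose the digit $y$ for which $(\nu,y)$ has the highest score. These digits form a candidate message for $\nu$. The *priority* of $\nu$ is its winning score in the first table. Keep the $B$ names of highest priority. Each of them, with its candidate message, becomes a vertex of a graph $G$.

2. For each edge $jj'$ of $F$ with $j\ne j'$, join a vertex in layer $j$ to a vertex in layer $j'$ if each one's message gives the other's name for the other's layer. Names within a layer are distinct, so an edge of $F$ contributes at most one edge at any vertex. Add loops to make $G$ exactly $d$-regular.

3. Apply Theorem 2 to $G$. For each output set $U$ with $|U|\ge m/2$, form a word of length $m$. Its $j$-th symbol is the code symbol of any vertex of $U$ in layer $j$, or zero if there is none. Decode the word and report the resulting index, if any.

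**Resources.** There are $mDRB=O(K\log n)$ counters and $O(mR)=O(\log n)$ hash functions.

A codeword occupies $O(1)$ words. We store the codewords of the $\lceil\log n\rceil$ unit vectors and compute $\mathrm{enc}(i)$ with $O(\log n)$ XOR operations. The rest of an update takes $O(mR)=O(\log n)$ time.

Step 1 computes $mDQ2^t$ scores in $O(R)$ time each, for a total of $O(K4^t\log n)=O(K\log^{1+\gamma}n)$. It handles names one at a time and keeps the best $B$ in a heap. Step 2, done by sorting and binary search, fits in the same time bound.

The graph has $mB$ vertices and the output sets are disjoint, so Step 3 decodes at most $2B=O(K)$ words. This takes $O(Km\,\mathrm{polylog}\,m)=O(K\log^{1+\gamma}n)$ time. The whole query needs $O(mB)$ additional words. This proves part 1 of the proposition.

### 4.3 Almost every layer is read correctly

Assume $w([n])\le K$, and fix $i$ with $|x_i|\ge\tau$. Call layer $j$ *good* if $(g_j(i),M_j(i))$ is one of its vertices.

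**Lemma 4.** *With probability at least $1-2n^{-c-3}$, at least $0.999m$ layers are good.*

*Proof.* For every fixed set $I$ and pairwise independent signs,
$$\Pr\Big[\,\Big|\sum_{i'\in I}\sigma(i')x_{i'}\Big|\ge\tau/2\Big]\le4w(I).\tag{4}$$
This is trivial if some index in $I$ has weight 1, and otherwise it is Chebyshev's inequality.

Call a key of a table *quiet* if the indices other than $i$ with that key have total weight at most $1/128$. Each table has fewer than $128K\le B$ keys that are not quiet.

For a key $\kappa$ and a row, let $I$ be the set of indices sent to counter $H(\kappa)$, omitting $i$ if $\kappa$ is the key of $i$. Call the row *noisy for $\kappa$* if the event in (4) occurs. Consider two events for layer $j$:

- **(a)** The indices other than $i$ with name $g_j(i)$ have total weight at most $1/128$.
- **(b)** In each table of the layer, every quiet key has fewer than $R/2$ noisy rows.

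*Together these events make the layer good.* By (a), all keys with name $g_j(i)$ are quiet. By (b), in each table the key of $i$ scores more than $\tau/2$, and every other quiet key scores less than $\tau/2$. So the candidate message for $g_j(i)$ is $M_j(i)$, and its priority exceeds $\tau/2$. Any other name with priority at least $\tau/2$ has a key in the first table that is not quiet. There are fewer than $B$ such names, so $g_j(i)$ is kept.

*Probability of (a).* By Markov's inequality, (a) fails with probability at most $128K/Q\le2^{-t}$. It depends only on $g_j$, so these failures are independent across layers.

*Probability of (b).* Condition on all of $g_1,\dots,g_m$. This fixes the keys and makes the events (b) independent across layers. For a quiet key,
$$\mathbb E_H\,w(I)\le1/128+K/B\le1/64.$$
By (4), each row is noisy for that key with probability at most $1/16$. So at least half of the rows are noisy with probability at most $2^R16^{-R/2}=2^{-R}$. A union bound over the layer's $DQ2^t$ keys shows that (b) fails with probability at most $2^{-t}$.

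Hence, for each of (a) and (b), the probability of failing in at least $m/2000$ layers is at most
$$2^m2^{-tm/2000}\le2^{-tm/4000}\le n^{-c-3},$$
where we used that $t\ge4000$ for large $n$. ∎

### 4.4 The good layers form a cluster

Suppose at least $0.999m$ layers are good. Let $W$ consist of the vertices $(g_j(i),M_j(i))$ of the good layers, so that $\operatorname{vol}W=d|W|\ge0.999dm$. We check that $W$ is a $\frac1{500}$-spectral cluster.

An edge of $F$ between two distinct good layers joins the corresponding vertices of $W$, and it contributes no other edge at those vertices. So every edge leaving $W$ comes from a different edge of $F$ incident to a layer that is not good. There are at most $dm/1000\le\frac1{500}\operatorname{vol}W$ of these, which gives (C1).

For $A\subseteq W$ with $|A|=r|W|$, inequality (1) gives
$$e(A,W\setminus A)\ge\Big(r(1-r)\frac{|W|}m-\frac{\sqrt{r(1-r)}}{1000}\Big)d|W|\ge\Big(r(1-r)-\frac1{500}\Big)\operatorname{vol}W,$$
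which is (C2).

Since $G$ is regular, Theorem 2 outputs a set $U$ with $|W\setminus U|\le0.006m$ and $|U\setminus W|\le0.16m$. In particular $|U|\ge m/2$. The word formed from $U$ agrees with $\mathrm{enc}(i)$ in every good layer that contains no vertex of $U\,\triangle\,W$. It therefore has at most
$$(0.001+0.006+0.16)\,m<m/4$$
errors, and the decoder returns $i$. This proves Proposition 3, and with it Theorem 1. ∎
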